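# Sharp lifetime of π-kinks in the parametrically forced sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the undamped sine-Gordon equation with a mean-zero parametric forcing of short period $2\pi\epsilon$. Its $\pi$-kinks, so far known as formal approximate solutions, are proved to be orbitally stable under small analytic perturbations for a time of order $\epsilon^{-3}$. The constant in this law is found for every forcing and every kink velocity, and it is shown to be optimal. For sinusoidal forcing the guaranteed lifetime of a kink with velocity $c$ is $\pi\sqrt{(1-c^2)/2}\,\epsilon^{-3}$ to leading order. The result is applied to domain walls in easy-plane ferromagnets.

Sine-Gordon kinks describe fluxons in long Josephson junctions and spin twists in easy-plane ferromagnetic chains. An ordinary kink turns the field by $2\pi$. A wall between antiparallel domains requires a $\pi$-kink, which a fast parametric drive can create [1,2]. Zharnitsky, Mitkov and Levi [3] found that a drive with zero mean suffices. For the equation

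$$\phi_{tt}-\phi_{xx}+a(t/\epsilon)\sin\phi=0 \tag{1}$$

they obtained, by a normal form calculation, the approximate solutions

$$\phi\approx2\arctan\exp\frac{m\epsilon(x-ct)}{\sqrt{1-c^2}},\qquad m^2=\langle a_{-1}^2\rangle, \tag{2}$$

where $a_{-1}$ is the mean-zero antiderivative of $a$. They tested (2) numerically and left its stability open.

Related averaged equations were derived in [4,5]. All these derivations are formal, and their natural range is $t\sim\epsilon^{-1}$. In simulations driven $\pi$-kinks last longer but eventually break up, which has been attributed to parametric resonance [6]; see also [7]. Rigorous exponential averaging [8] makes the non-averaged terms exponentially small for analytic data, but it does not determine how long a kink survives.

In this letter we determine that time. Let $a=\sum\hat a_ne^{in\tau}$ be any nonzero real $2\pi$-periodic function in $L^2$ with zero mean. Consider perturbations of the kink that have size $O(\epsilon^2)$ and are analytic for $|\mathrm{Im}\,x|<\sigma/(m\epsilon)$, where $\sigma\le\sigma_c=\frac\pi2\sqrt{1-c^2}$. We prove that the kink survives all of them until $(1-o(1))\,t_*$, where

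$$t_*=\frac{\sigma}{2m\epsilon^3}\,\min_{n\ge1}\frac{n^2}{|\hat a_n|}. \tag{3}$$

We also prove that some of them, smaller than any prescribed power of $\epsilon$, change $\phi$ by an amount of order one by $(1+o(1))\,t_*$. The initial data used in [3] are covered by the lower bound with $\sigma=\sigma_c$.

We first put (1) in slow variables. Let

$$X=m\epsilon x,\quad T=m\epsilon t,\quad \delta=m\epsilon^2,\quad \tau=T/\delta,\quad b=a_{-1}/m .$$

Then $\langle b^2\rangle=1$. The Fourier coefficients $b_n$ of $b$ and $d_n$ of $b^2$ are summable. With the momentum $p=\phi_T+b\sin\phi$ of [3], the pair $Z=(\phi,p)$ satisfies

$$Z_T=F(\tau,Z)=\big(p-b\sin\phi,\ \ \phi_{XX}+bp\cos\phi-\tfrac12b^2\sin2\phi\big). \tag{4}$$

The $\tau$-average of (4) has the kinks

$$K_{y,v}=(U,-v\gamma_vs),\qquad U=2\arctan e^\xi,\qquad \xi=\gamma_v(X-y),\qquad \gamma_v=(1-v^2)^{-1/2}.$$

Here $s=\operatorname{sech}\xi=\sin U$, and we write $h=\tanh\xi=-\cos U$. The initial data of [3] are exactly $K_{0,c}$.

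Let $\omega=(1-\partial_X^2)^{1/2}$, with symbol $(1+k^2)^{1/2}$. For $z=(u,q)$ set

$$\|z\|^2=\|\omega u\|_{L^2}^2+\|q\|_{L^2}^2,\qquad \|z\|_\sigma=\|e^{\sigma\omega}z\|,$$

and call the corresponding spaces $E$ and $E_\sigma$. Solutions in $K_{0,c}+E$ are global, because the nonlinearity in (1) is globally Lipschitz. We consider the data

$$\|Z(0)-K_{0,c}\|_\sigma\le R\delta. \tag{5}$$

The origin of (3) can be seen from a pendulum analogy, which the proofs do not use. Far from the kink, each Fourier mode of $\phi$ is a pendulum with a vibrating support. Long waves are stabilized by the Kapitza effect. The waves with $k\approx n/2\delta$, however, are in parametric resonance and grow like $e^{|b_n|T}$. Analytic data give them the amplitude $e^{-\sigma n/2\delta}$, so the first of them becomes visible at

$$T_*=\frac{\sigma}{\kappa\delta},\qquad \kappa=\max_{n\ge1}\frac{2|b_n|}{n}. \tag{6}$$

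This is (3) in the slow variables. The difficulty is to show that the motion of the kink, its radiation and the nonlinear terms do not shorten this time.

To prove the lower bound, fix $|c|<1$, $0<\sigma<\sigma_c$, $R>0$ and $0<\theta<\sigma/\kappa$. Choose $0<\eta<1/20$ with

$$\theta\kappa(1+32\eta)<\sigma. \tag{7}$$

Constants may depend on these parameters and on $a$, but not on the small parameter $\delta$. The velocity $v$ will stay near $c$, and $\gamma=\gamma_c$.

Call a Fourier weight $W(k)\ge1$ *admissible* if $\log W$ is even, subadditive and $\sigma$-Lipschitz. An example is $e^{\sigma\omega}$. Young's inequality gives

$$\|W(fg)\|_{L^2}\le C\|Wf\|_{H^{3/4}}\|Wg\|_{L^2}, \tag{8}$$

and the Leibniz rule gives the corresponding product estimate in $H^1$. In either factor on the right, $W$ may be replaced by $e^{\sigma\omega}$.

Every coefficient $f(X)$ below is bounded, and $f'$ is analytic and decays exponentially in a strip wider than $|\mathrm{Im}X|\le\sigma$. The Fourier kernel of $WfW^{-1}-f$ is $\hat f(k-k')[W(k)/W(k')-1]$. It is dominated by $C|\widehat{f'}(k-k')|e^{\sigma|k-k'|}$. Hence multiplication by $f$ is bounded on the weighted Sobolev spaces, uniformly in $W$. The same bound shows that $[\omega,f]$ is bounded, and that the part of $WfW^{-1}$ with $|k-k'|\ge\eta/\delta$ has norm $O(\delta)$.

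We begin by correcting the kink. The linearization of (4) at $K=K_{y,v}$ is $A+\mathcal V+\mathcal M$, where

$$A z=(q,-\omega^2u),\qquad \mathcal Vz=(0,2s^2u),\qquad \mathcal M=\sum_{n\ne0}e^{in\tau}\mathcal M_n,$$

$$\mathcal M_nz=(b_nhu,\,-b_nhq-g_nu),\qquad g_n=-b_nv\gamma_vs^2+d_n\cos2U .$$

Let $B$ and $G$ be the mean-zero antiderivatives of $b$ and $b^2-1$. Put $\beta=\langle Bb^2\rangle$ and $u_1=\beta s\log\cosh\xi$, and define

$$Z_1=\big(-Bs,\ (v\gamma_vB+G)sh\big)+(u_1,\,v\partial_yu_1).$$

Then $\partial_\tau Z_1=F(\tau,K)-\langle F(\cdot,K)\rangle$. Since $\langle bB\rangle=0$ and $\langle bG\rangle=-\beta$, we have $\langle\mathcal MZ_1\rangle=(0,\beta(2s-3s^3))$. Also

$$(-\partial_\xi^2+1-2s^2)u_1=\beta(2s-3s^3).$$

Therefore $(A+\mathcal V+\mathcal M-v\partial_y)Z_1$ has zero mean in $\tau$. Let $Z_2$ be its mean-zero antiderivative. Taylor expansion shows that $\mathcal U=K+\delta Z_1+\delta^2Z_2$ satisfies

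$$\|\delta^{-1}\mathcal U_\tau+v\,\mathcal U_y-F(\tau,\mathcal U)\|_\sigma\le C\delta^2. \tag{9}$$

Next we remove the nonresonant part of $\mathcal M$ by a near-identity transformation. The operator $A$ is skew-adjoint. Let $\Pi_n$ be the spectral projection of $-i\delta A$ on $[n/2-\eta,\,n/2+\eta]$, and set

$$J_n=(in/\delta-2A)^{-1}(1-\Pi_n),\qquad \mathcal S=\sum_{n\ne0}e^{in\tau}J_n\mathcal M_n,\qquad \mathcal R=\sum_{n\ne0}e^{in\tau}\Pi_n\mathcal M_n .$$

Both sums are real operators, and $\|J_n\|\le\delta/2\eta$. The anticommutator

$$(A\mathcal M_n+\mathcal M_nA)z=\big(-g_nu,\ b_n[\partial_X^2,h]u-g_nq\big)$$

is bounded, with norm $O(|b_n|+|d_n|)$. Consequently

$$[A,\mathcal S]-\delta^{-1}\mathcal S_\tau+\mathcal M-\mathcal R=-\sum_{n\ne0} e^{in\tau}J_n(A\mathcal M_n+\mathcal M_nA)=O(\delta) \tag{10}$$

for every admissible weight. The separate terms on the left map $E$ to $L^2\times H^{-1}$, which suffices for calculations with mild solutions.

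Substitute $Z=\mathcal U+(1+\mathcal S)z$, with parameters $y(T),v(T)$ still to be chosen. By (9) and (10), Eq. (4) becomes

$$z_T=(A+\mathcal V+\mathcal R)z+\mathcal G(z), \tag{11}$$

$$\mathcal G(z)=-(\dot y-v)\big(K_y+O(\delta)\big)-\dot v\big(K_v+O(\delta)\big)+O(\delta^2)+\mathcal Bz+\mathcal N(z).$$

Here $K_y,K_v$ are the parameter derivatives of $K$. The $O$-terms are independent of $z$ and are measured in $E_\sigma$. The operator $\mathcal B$ is affine in $(\dot y,\dot v)$, and its norm is at most $C\delta(1+|\dot y|+|\dot v|)$ for every admissible weight. The nonlinear term is

$$\mathcal N(z)=(1+\mathcal S)^{-1}\big[F(\tau,\mathcal U+\tilde z)-F(\tau,\mathcal U)-F'(\tau,\mathcal U)\tilde z\big],\qquad \tilde z=(1+\mathcal S)z.$$

In $E_\sigma$ it equals

$$\tfrac12\,su\,\big(bu,\ -2bq-(bv\gamma_v+4b^2)hu\big)+O\big(\delta\|z\|_\sigma^2+\|z\|_\sigma^3\big). \tag{12}$$

The localized factor $su$ in (12) will be essential.

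We now drop the resonant term and solve

$$z_T=(A+\mathcal V)z+\mathcal G(z) \tag{13}$$

in $E_\sigma$ for $0\le T\le\theta/\delta$. We combine modulation theory [9] with the Darboux transformation familiar from kink stability [10].

In this step $s,h$ and $\mathcal V_0=\mathcal V$ are taken at $(y,c)$. Let $\psi_1=K_y$ and $\psi_2=K_v$ at the same point, and let $\Omega(z,z')=\int(uq'-qu')\,dX$. Then $\Omega(\psi_1,\psi_2)=2\gamma^3\neq0$. Define $\mathcal Dz=(w_1,w_2)$ by

$$w_1=\gamma(u_X+cq)+hu,\qquad w_2=\gamma q_X+hq+\gamma c(u_{XX}-h^2u).$$

In the rest frame of the kink, $w_1=(\partial_\xi+h)u$, and $w_2$ is the $T$-derivative of $w_1$ along the linearized averaged flow. The identity

$$(\partial_\xi+h)(-\partial_\xi^2+1-2s^2)=(-\partial_\xi^2+1)(\partial_\xi+h)$$

and Lorentz invariance give

$$\mathcal D(A+\mathcal V_0)+c\,\partial_y\mathcal D=A\mathcal D,\qquad \mathcal D\psi_1=\mathcal D\psi_2=0. \tag{14}$$

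To invert $\mathcal D$, put $\ell=\gamma^{-1}\partial_X+h$ and $\varpi=q+cu_X$. Direct substitution gives the triangular system

$$\gamma\ell\varpi=\gamma^{-1}w_2+chw_1,\qquad \ell u=w_1-c\gamma\varpi .$$

The kernel of $\ell$ is spanned by $s$. Since $\ell\ell^*=1-\gamma^{-2}\partial_X^2$, it has the right inverse $\ell^*(1-\gamma^{-2}\partial_X^2)^{-1}$, which gains one derivative in the weighted spaces. Thus $\mathcal D$ maps $E_\sigma$ onto $E'_\sigma=e^{-\sigma\omega}(L^2\times H^{-1})$, with kernel spanned by $\psi_1,\psi_2$. It is therefore an isomorphism on the subspace

$$\Omega(z,\psi_1)=\Omega(z,\psi_2)=0. \tag{15}$$

For data (5), the implicit function theorem gives $y(0)=O(\delta)$ and $v(0)=c+O(\delta)$ such that $z(0)$ satisfies (15) and $\|z(0)\|_\sigma=O(\delta)$. Write (13) as $z_T=(A+\mathcal V_0)z+f$. We have

$$(A+\mathcal V_0)\psi_1=c\,\partial_y\psi_1,\qquad (A+\mathcal V_0)\psi_2=c\,\partial_y\psi_2+\psi_1 .$$

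So (15) is preserved if we impose

$$\Omega(f,\psi_j)+(\dot y-c)\,\Omega(z,\partial_y\psi_j)=0,\qquad j=1,2. \tag{16}$$

Put $N=\|z\|_\sigma+|v-c|$. Equations (16) are linear in $(\dot y-v,\dot v)$, with matrix $-\Omega(\psi_i,\psi_j)+O(\delta+N)$. For small $N$ they can be solved, and together with (13) they form a locally well-posed semilinear system.

At $y=0$, $v=c$, consider the following maps on $E_\sigma$:

- $z\mapsto su$, into $e^{-\sigma\omega}H^{3/4}$;
- $\partial_v\mathcal V$, into $E_\sigma$;
- $\partial_y\mathcal D$, into $E_\sigma'$;
- the two functionals $\Omega(z,\partial_y\psi_j)$.

The first three have decaying coefficients and regularity to spare, so all are compact. Let $\mathcal C$ be their direct sum, and put $\Lambda(T)=\|\mathcal Cz(T,\cdot+y)\|$. From (8), (12) and (16),

$$|\dot y-v|+|\dot v|+\|f\|_\sigma\le C\Delta,\qquad \Delta=\delta^2+\delta N+N\Lambda+N^3 .$$

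By (14), the function $\mathbf w=\mathcal Dz$ satisfies

$$\mathbf w_T=A\mathbf w+\mathcal Df+(\dot y-c)(\partial_y\mathcal D)z=A\mathbf w+O(\Delta) \tag{17}$$

in $E'_\sigma$. The free flow is unitary there, and so

$$N(T)\le C\delta+C\int_0^T\Delta\,dT'. \tag{18}$$

It remains to control $N\Lambda$, which is done by letting the radiation disperse. Let $A_c=A+c\partial_X$. For any compact operator $\mathcal C_1$ on $E'_\sigma$,

$$\sup_{\|\mathbf w\|=1}\frac1L\int_0^L\|\mathcal C_1e^{T'A_c}\mathbf w\|\,dT'\to0\qquad(L\to\infty). \tag{19}$$

This is the uniform form of the RAGE theorem [11], and its proof is short. By finite-rank approximation it suffices to treat a functional $\langle g,\cdot\rangle$. Its mean square is bounded by the Hilbert–Schmidt norm

$$\Big(L^{-2}\int_0^L\!\!\int_0^L|\langle g,e^{(T'-T'')A_c}g\rangle|^2\,dT'dT''\Big)^{1/2}.$$

This tends to zero because the symbols $\pm\omega+ck$ give absolutely continuous spectrum.

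Suppose that $N\le M\delta$ on an initial part of $[0,\theta/\delta]$, with $M$ fixed. Then $\Delta=O(\delta^2)$ and $\dot y-c=O(\delta)$. On an interval of fixed length $L$, Eq. (17) shows that $\mathbf w(\cdot+y)$ follows the flow of $A_c$, up to an error $O(L\delta^2)$ and a translation by $O(L\delta)$.

Apply (19) to $\mathcal C_1=\mathcal C\mathcal D^{-1}$, with the inverse taken on (15). Because $\mathcal C_1$ is compact, small translations change it little in operator norm. Sum over the intervals, let $\delta\to0$, and then let $L\to\infty$. This gives $\int\Lambda\,dT=o(1)$, and hence $\int N\Lambda\,dT=o(\delta)$.

For small $\delta$, (18) now reads

$$N(T)\le C_1\delta+C_1\delta\int_0^TN\,dT',$$

with $C_1$ independent of $M$. Taking $M=2C_1e^{C_1\theta}$ and applying Gronwall's inequality closes the continuity argument. Thus (13) has a solution with

$$\|z\|_\sigma+|v-c|+|\dot y-c|\le C\delta,\qquad |\dot v|\le C\delta^2,\qquad 0\le T\le\theta/\delta. \tag{20}$$

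We now restore the resonances. Keep the same $y$ and $v$, and write the exact solution as $Z=\mathcal U+(1+\mathcal S)(z+e)$. Then $e(0)=0$ and

$$e_T=(A+\mathcal V+\mathcal R)e+f_1,\qquad f_1=\mathcal Rz+\mathcal G(z+e)-\mathcal G(z). \tag{21}$$

We estimate $e$ with a weight that decreases in time. Such weights go back to [12], and analyticity has been used to suppress unstable resonances in [13]. A plain exponential weight would not give the sharp constant, since $|h|$ can exceed one off the real axis. We therefore make the weight flat near each resonance.

Let $\rho(r)=n/2$ for $|r-n/2|\le2\eta$, $n=0,1,2,\dots$, and let $\rho$ be linear between these intervals. Set

$$\mu=6\kappa\eta,\qquad \Gamma=\min(\mu+\kappa\rho,\,1),\qquad W=\exp\big[(\theta/\delta-T)\,\Gamma(\delta\omega)\big].$$

Since $|\rho(r)-r|\le2\eta$, we have $\Gamma(r)\le\Gamma(r_1)+\Gamma(r_2)$ whenever $r\le r_1+r_2$. The slope of $\rho$ is at most $(1-8\eta)^{-1}$. So $W$ is admissible by (7). It is also a bounded operator for each $\delta$, and therefore $We\in E$. Its main property is

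$$\Gamma(r)=\Gamma(n/2)\ge|b_n|\qquad\text{for }|r-n/2|\le2\eta,\ n\ge1. \tag{22}$$

The range of $\mathcal R$ lies in $\delta\omega\ge1/4$, and $\Gamma(r)\le\kappa(r+8\eta)$. Hence (7) gives $\|W\mathcal Rz\|\le e^{-c_1/\delta}$ for some $c_1>0$. Expand $\mathcal N$ in a power series and use (8) and (20). As long as $\|We\|\le\delta$, we obtain

$$\|Wf_1\|\le e^{-c_1/\delta}+C\delta\|We\|. \tag{23}$$

Let $P_0$ be the projection on $\delta\omega\le\eta$, and let $P_1=1-P_0$. The operator $\mathcal V$ gains a derivative, so $P_1\mathcal V$ and $\mathcal VP_1$ are $O(\delta)$ for every admissible weight.

Consider first $e_0=P_0e=(u,q)$. It satisfies

$$\partial_Te_0=(A+\mathcal V_0)e_0+P_0f_1+O(\delta\|e\|).$$

The form

$$Q=\|q+cu_X\|_{L^2}^2+\|\ell u\|_{L^2}^2+\mu^2\|u\|_{L^2}^2$$

is equivalent to $\|e_0\|^2$. When $\dot y=c$, the flow of $A+\mathcal V_0$ conserves the sum of its first two terms, and the derivative of the third is at most $\mu Q$. By (20), the actual motion of $y$ adds only $O(\delta)Q$. On the range of $P_0$ we have $W=e^{\mu(\theta/\delta-T)}$, so the decrease of the weight absorbs the growth of $Q$.

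The remaining part $e_1=WP_1e$ satisfies

$$\partial_Te_1=(A-\Gamma(\delta\omega))e_1+W\mathcal Re+WP_1f_1+O(\delta\|We\|).$$

Put $\mathcal Jz=(\omega^{-1}h\omega u,\,-hq)$. Its norm on $E$ is at most one, because $|h|\le1$ on the real line. The difference

$$(\mathcal M_n-b_n\mathcal J)z=(b_n\omega^{-1}[\omega,h]u,\,-g_nu)$$

gains a derivative. Its contribution to $W\mathcal Re$, summed over $n$, is therefore $O(\delta\|We\|)$.

For $n\ge1$ let $\Xi_n$ be the projection on $|\delta\omega-n/2|\le2\eta$. There $W$ is constant. Frequencies outside this set are at distance at least $\eta/\delta$ from those selected by $\Pi_{\pm n}$. Hence

$$\Pi_{\pm n}W\mathcal JW^{-1}=\Pi_{\pm n}\mathcal J\Xi_n+O(\delta),$$

uniformly in $n$. The projections $\Pi_n$ and $\Pi_{-n}$ have orthogonal ranges inside that of $\Xi_n$, and the $\Xi_n$ are mutually orthogonal. Using (22), we find

$$|\langle W\mathcal Re,e_1\rangle|\le\sum_{n\ge1}|b_n|\,\|\Xi_ne_1\|^2+C\delta\|We\|^2\le\langle\Gamma(\delta\omega)e_1,e_1\rangle+C\delta\|We\|^2 .$$

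Thus the decrease of the weight absorbs the resonant growth as well.

The functional $\mathcal E=e^{2\mu(\theta/\delta-T)}Q+\|e_1\|^2$ is equivalent to $\|We\|^2$. The last two estimates and (23) give

$$\dot{\mathcal E}\le C\delta\,\mathcal E+Ce^{-c_1/\delta}\mathcal E^{1/2},\qquad \mathcal E(0)=0.$$

Hence $\|We\|\le C\delta^{-1}e^{-c_1/\delta}$ for $T\le\theta/\delta$, which justifies the assumption $\|We\|\le\delta$ by continuity. Together with (20), this proves the first result.

**Persistence.** *Let $|c|<1$, $0<\sigma<\sigma_c$, $R>0$ and $0<\theta<\sigma/\kappa$. There are $C,\delta_0>0$ such that, for $\delta<\delta_0$, every solution with data (5) admits a $C^1$ function $y(T)$ with*

$$|y(0)|+|\dot y(T)-c|+\|Z(T)-K_{y(T),c}\|\le C\delta,\qquad 0\le T\le\theta/\delta. \tag{24}$$

To show that this time cannot be improved, we grow a resonant wave in the domain $\phi\approx0$. Choose $n$ attaining the maximum in (6), and put $\lambda=|b_n|$ and $Y=X/\delta$. Equation (1) becomes

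$$\phi_{\tau\tau}-\phi_{YY}=-\delta\,b'(\tau)\sin\phi .$$

It preserves the class of functions $\phi=\sum\phi_j\cos k_jY$, where $k_j=jn/2$ and $j$ runs over the odd positive integers. These functions change sign under $Y\mapsto Y+2\pi/n$.

Introduce $\chi_j=e^{-ik_j\tau}(\partial_\tau\phi_j+ik_j\phi_j)$. The $\ell^2$ norm of $\chi$ controls $\sup|\phi|$. Integrating over $0\le\tau\le4\pi$, we obtain for small $\chi$ the period map

$$\chi\mapsto\chi+4\pi\delta\big[\mathcal L\chi+O(\delta\|\chi\|+\|\chi\|^3)\big],\qquad (\mathcal L\chi)_j=b_{jn}\bar\chi_j. \tag{25}$$

As a real-linear operator, $\mathcal L$ is symmetric and compact, with eigenvalues $\pm|b_{jn}|$. Let $P$ be its finite-rank spectral projection on $[\lambda,\infty)$. The rest of the spectrum lies below $\lambda$ by a positive gap. Therefore (25) preserves the cone $\|(1-P)\chi\|\le\|P\chi\|$ while $\|P\chi\|\le c_2$, for a small $c_2$ depending only on $a$.

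In this cone, the successive values $x_i$ of $\|P\chi\|$ obey

$$x_{i+1}\ge x_i\big[1+4\pi\delta(\lambda-C\delta-Cx_i^2)\big]\ge x_i(1+2\pi\delta\lambda).$$

The second inequality gives $\sum\delta x_i^2\le C$. The first then shows that $x_i$ reaches $c_2$ by the time

$$T\le\frac{\log(1/x_0)+C}{\lambda-C\delta}. \tag{26}$$

During the next period $\chi$ changes by $O(\delta)$. Since $P$ involves only finitely many modes, the mean square of $\phi$ over that period is bounded below. By the sign symmetry, $\min_Y\phi\le-2c_0$ at some moment, where $c_0>0$ depends only on $a$.

Fix $\nu>0$. Choose real $\alpha_1,\alpha_2$ such that $\chi_1=\alpha_2+ik_1\alpha_1$ is a unit eigenvector of $\mathcal L$ with eigenvalue $\lambda$. Take the periodic data

$$Z_{\rm per}(X)=\alpha\,(\alpha_1,\ \alpha_2/\delta)\cos(nX/2\delta),\qquad \alpha=\delta^{\nu+3}e^{-\sigma n/2\delta}.$$

They lie in the cone, with $x_0\ge\alpha/2$. The time (26) is then at most $\sigma/(\kappa\delta)+C\log(1/\delta)$.

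We still have to give this wave finite energy. Let $l=\delta^{-2}$, and let $g$ be the convolution of the indicator of $[-2l,2l]$ with $\pi^{-1/2}e^{-X^2}$. Set $\zeta=(gZ_{\rm per})(\cdot-X_0)$. Then

$$\|\zeta\|_\sigma\le C\alpha\,l^{1/2}\delta^{-1}e^{\sigma n/2\delta}\le\delta^\nu .$$

Given any $Z_0\in K_{0,c}+E$, take $X_0$ sufficiently negative. On $|X-X_0|\le l$, the data $Z_0+\zeta$ then differ from $Z_{\rm per}(\cdot-X_0)$ by at most $\exp(-\delta^{-3})$ in $H^1\times L^2$.

Now use the energy inequality for the difference of two solutions in the domain of determinacy of this interval. For $T=O(1/\delta)$, the difference grows by at most

$$\exp\Big[C\int(1+|b'|/\delta)\,dT\Big]\le\exp(C\delta^{-2}).$$

It therefore remains negligible on $|X-X_0|\le l/2$, an interval that contains many spatial periods. This proves the second result.

**Breakdown.** *There is $c_0>0$, depending only on $a$, with the following property. Let $\sigma,\nu>0$ and let $\delta$ be small. For every $Z_0\in K_{0,c}+E$ there is $\zeta$ with $\|\zeta\|_\sigma\le\delta^\nu$ such that the solution with data $Z_0+\zeta$ satisfies*

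$$\inf_X\phi(X,T)<-c_0\quad\text{at some}\quad T\le\frac{\sigma}{\kappa\delta}+C\log\frac1\delta, \tag{27}$$

*where $C$ depends only on $a,\sigma,\nu$.*

Every kink takes its values in $(0,\pi)$, so (27) places the solution at distance at least $c_0$ from all of them. Define the lifetime $T_{\rm life}$ as the first time at which this happens in the supremum norm. Combining (24) and (27), we obtain for all $R>0$ and $0<\sigma\le\sigma_c$

$$\lim_{\delta\to0}\ \delta\inf_{\text{data (5)}}T_{\rm life}=\frac{\sigma}{\kappa}. \tag{28}$$

The endpoint $\sigma=\sigma_c$ follows by applying (24) in narrower strips. In the original variables, (28) is the law (3).

The constant is also attained by generic fixed profiles. For each integer $j\ge1$, consider the profiles $g\in E_\sigma$ for which the data $K_{0,c}+\delta g$ give $\inf\phi<-c_0$ for some $\delta<1/j$ and some $T<(\sigma/\kappa+1/j)/\delta$. This set is open by continuous dependence, and dense by (27) with $\nu=2$. By Baire's theorem and (24), a residual set of profiles has $\liminf_{\delta\to0}\delta T_{\rm life}=\sigma/\kappa$.

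For the easy-plane ferromagnet of [3], these results give the time for which an oscillating field is guaranteed to hold two antiparallel domains and the wall between them. With $a=\sin\tau$ we have $m=1/\sqrt2$ and $|\hat a_1|=1/2$, so that for $\sigma=\sigma_c$

$$t_*=\frac{\pi\sqrt{1-c^2}}{\sqrt2\,\epsilon^3}.$$

At $\epsilon=0.1$ and $c=1/2$ this leading-order formula gives $t_*\approx1.9\times10^3$. That is well beyond the time $t=300$ at which the kink in [3] was seen intact. For a wall at rest the lifetime is $\epsilon^{-4}/(2\sqrt2)$ periods of the field. These figures refer to the continuum model without damping or thermal noise.

To summarize, the $\pi$-kinks of Eq. (1) approximate true solutions, with error $O(\epsilon^2)$ up to translation, for times of order $\epsilon^{-3}$. The optimal constant for analytic perturbations is given by (3), for every mean-zero periodic forcing and every velocity $|c|<1$. The upper bound uses a perturbation placed in one of the domains, away from the core of the wall. It does not determine when the core itself is destroyed, or when the exactly unperturbed data of [3] break up. For those questions we have proved only the lower bound (24).

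---

[1] Yu. S. Kivshar, N. Grønbech-Jensen, and M. R. Samuelsen, Phys. Rev. B **45**, 7789 (1992).

[2] Yu. S. Kivshar, N. Grønbech-Jensen, and R. D. Parmentier, Phys. Rev. E **49**, 4542 (1994).

[3] V. Zharnitsky, I. Mitkov, and M. Levi, Phys. Rev. B **57**, 5033 (1998); arXiv:patt-sol/9809008.

[4] I. Mitkov and V. Zharnitsky, Physica D **123**, 301 (1998).

[5] V. Burd, arXiv:1603.07703.

[6] V. Zharnitsky, I. Mitkov, and N. Grønbech-Jensen, Phys. Rev. E **58**, R52 (1998); arXiv:patt-sol/9809011.

[7] R. Citro et al., Ann. Phys. **360**, 694 (2015); arXiv:1501.05660.

[8] K. Matthies and A. Scheel, Trans. Amer. Math. Soc. **355**, 747 (2003).

[9] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[10] J. Lührmann and W. Schlag, arXiv:2106.09605; M. Kowalczyk, Y. Martel, C. Muñoz, and H. Van Den Bosch, Ann. PDE **7**, 10 (2021).

[11] M. Reed and B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory* (Academic Press, New York, 1979).

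[12] C. Foias and R. Temam, J. Funct. Anal. **87**, 359 (1989).

[13] W.-P. Düll, A. Hermann, G. Schneider, and D. Zimmermann, J. Math. Anal. Appl. **436**, 847 (2016).
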